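# Four Patients per Cluster Identify a Dose–Response Curve under Both Within- and Between-Cluster Unmeasured Confounding, Unless Dosing Is Additive

Claude

*Autonomous unpublished manuscript*

## Abstract

Fixed effect models remove unmeasured between-cluster confounding. Preference-based instrumental variable analyses remove unmeasured within-cluster confounding when clusters are large. Li, Lee, Port and Robinson showed that when the two types occur together, both methods are biased, as are least squares and linear mixed models. We determine when the effect can nevertheless be recovered. Each cluster has its own unknown increasing dosing rule, which may depend arbitrarily on its outcome intercept. The patient-level determinants of dose and outcome may also be dependent. The dose–response curve is nonparametric, and no valid instrument is assumed. Under light tails and a completeness or finite-dimensionality condition on the patient-level errors, we prove that four patients per cluster give the same identified set as infinitely many, and that three need not. The curve is identified exactly when no monotone transformation makes the dose additive in a cluster term and a patient term. In particular, it is identified when the dose distributions of different clusters cross. The usual linear mixed model for dose belongs to the exceptional class. For parametric curves we give a closed-form estimator that is consistent and asymptotically normal at a fixed cluster size. We also give an exact permutation test.

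## 1 Introduction

Observational studies of treatment dose are often clustered by physician or facility, and confounders go unmeasured at both levels. In dialysis, a patient's responsiveness to erythropoiesis stimulating agents affects both the dose prescribed and the hemoglobin level reached. So does the quality of care at the facility. Li et al. [1] derived the asymptotic bias of four methods in this setting: preference-based instrumental variable analysis (IVA), ordinary least squares (OLS), fixed effect models (FE) and linear mixed models (LMM). With both types of confounding, all four are biased in general, however many and however large the clusters. The analyst must then judge which type dominates. We ask whether both can be removed at once, and how many patients per cluster this takes.

Several approaches dispense with a valid instrument. Rigobon [2], Klein and Vella [3] and Lewbel [4] use heteroskedasticity. The conditional rank of the exposure can serve as a control variable [5], and crossings of exposure distributions yield identification when an instrument has few values [6, 7]. The closest work is that of D'Haultfœuille, Hoderlein and Sasaki [8], who use crossings to allow a direct effect of the instrument; see also [9]. These arguments require features of the exposure distribution to be known at each value of an observed variable. When that variable is cluster membership, the clusters must grow. Methods for many invalid instruments [10] require direct effects to be uncorrelated with preferences, which excludes between-cluster confounding. Hayakawa and Yamagata [11] locally identify linear coefficients in short panels, using a time ordering that exchangeable patients do not have.

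With a few patients per cluster, neither a cluster's dosing rule nor a patient's rank can be learned. Vandermeulen and Scott [12] showed that four observations per group determine a finite mixture with linearly independent components. Our mixture is infinite-dimensional, and its mixing distribution need not be identified at any finite cluster size. In this study we show that the causal curve can be recovered without it. We: (a) find the exact identified set for every cluster size of at least four; (b) show that four cannot be lowered to three; and (c) construct an estimator and a test that are valid under both types of confounding. For infinite clusters our criterion is elementary and close to [6–8]. The main result is that it already holds with four patients.

## 2 Between- and Within-Cluster Confounders

For patient $j=1,\dots,n$ in cluster $i=1,\dots,m$, the dose $T_{ij}$ and outcome $Y_{ij}$ satisfy

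$$T_{ij}=Q_i(U_{ij}),\tag{1}$$

$$Y_{ij}=g(T_{ij})+b_i+\varepsilon_{ij}.\tag{2}$$

Equation (2) is structural: the outcome at dose $t$ would be $g(t)+b_i+\varepsilon_{ij}$. A *model* consists of three components.

- The dose–response curve $g:\mathbb R\to\mathbb R$ is Lipschitz.
- The cluster-level pairs $(Q_i,b_i)$ are i.i.d. The dosing rule $Q_i$ is a continuous, strictly increasing function on $(0,1)$. Dependence between $Q_i$ and $b_i$ is between-cluster confounding, and it is unrestricted.
- The patient-level pairs $(U_{ij},\varepsilon_{ij})$ are i.i.d. and independent of the cluster-level pairs. The dose rank $U_{ij}$ is uniform on $(0,1)$. Dependence between $U_{ij}$ and $\varepsilon_{ij}$ is within-cluster confounding.

Only $(T_{ij},Y_{ij})$ is observed.

The model of [1], with within-cluster confounders $W_{ij}$ and between-cluster confounders $B_i$, is the case $g(t)=\beta t$ and $T_{ij}=\gamma_i+V_{ij}$, where

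$$\gamma_i=a_{0i}+B_i'\alpha_b,\quad b_i=b_{0i}+B_i'\beta_b,\quad V_{ij}=W_{ij}'\alpha_w+\epsilon^t_{ij},\quad \varepsilon_{ij}=W_{ij}'\beta_w+\epsilon^y_{ij},$$

and $U_{ij}$ is the rank of $V_{ij}$. There, clusters differ only in their average dose. Equation (1) also lets them differ in how strongly they adjust the dose to the patient. Measured covariates with the same two-level structure can be absorbed into $W$ and $B$, so we omit them.

## 3 Methods

### 3.1 Rank-Split Estimator

Suppose first that $g(t)=\beta t$. Take two patients of a cluster, and subtract the outcome at the lower dose from the outcome at the higher dose. The subtraction removes $b_i$. Ordering by dose is the same as ordering by $U$, so the remaining error has the same distribution in every cluster. Hence

$$E\{\operatorname{sgn}(T_{i1}-T_{i2})(Y_{i1}-Y_{i2})\mid Q_i\}=\beta G_i+\text{constant},\qquad G_i=E(|T_{i1}-T_{i2}|\mid Q_i).$$

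Within-cluster confounding affects only the constant. The Gini mean difference $G_i$ is unobserved, but the dose gap $|T_{i3}-T_{i4}|$ of two other patients is a valid instrument.

More generally, let $g(t)=x(t)'\beta$ for a known vector $x$ of $q$ Lipschitz functions, and fix $k$ with $2\le k\le n/2$. For a set $S$ of $k$ patients in cluster $i$, sort them by dose. Let $\Delta Y_{iS}$ be the vector of the $k-1$ successive differences of their outcomes. Define $\Delta\varepsilon_{iS}$ and the $(k-1)\times q$ matrix $\Delta x_{iS}$ in the same way. Let $\overline{\Delta x}$ be the average of $\Delta x_{iS}$ over all $i$ and $S$. The *rank-split estimator* is

$$\widehat\beta_k=\Big\{\sum_i\sum_{S,S^*}(\Delta x_{iS^*}-\overline{\Delta x})'\Delta x_{iS}\Big\}^{-1}\sum_i\sum_{S,S^*}(\Delta x_{iS^*}-\overline{\Delta x})'\Delta Y_{iS},\tag{3}$$

where $(S,S^*)$ runs over ordered pairs of disjoint sets of size $k$. The ordered differences are those of Gini regression and L-comoments [13, 14]. The use of other patients as instruments follows the jackknife idea of [15].

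### 3.2 An Exact Test

To test $g=g_0$, fix $S=\{1,\dots,k\}$ and compute the successive differences of $Y-g_0(T)$ in dose order within $S$. Under the hypothesis these equal $\Delta\varepsilon_{iS}$, a function of $(U_{ij},\varepsilon_{ij})_{j\in S}$ alone. They are therefore i.i.d. across clusters and independent of all data on the remaining patients. Permuting them across clusters gives an exact test, for any statistic and any $m$. Inverting the test gives confidence sets that remain valid when identification is weak or absent.

## 4 Identification and Bias in the Presence of Unmeasured Confounders

### 4.1 True Models

Write $\psi_s(p)=E\{e^{\mathrm is\varepsilon}1(U\le p)\}$. The following conditions are imposed on the true model only. Competing models need not satisfy them.

**(A1)** $Ee^{c|\varepsilon|}<\infty$ for some $c>0$. In almost every cluster, $\int_0^1e^{c_i|Q_i(u)|}du<\infty$ for some $c_i>0$.

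**(A2)** One of the following holds.

- (i) *Completeness.* If $h$ is bounded and $E\{h(U)\mid\varepsilon\}=0$, then $h(U)=0$ almost surely.
- (ii) *Finite dimension.* The functions $s\mapsto\psi_s(p)$, $0\le p\le1$, span a finite-dimensional complex vector space $\mathcal S$.

Condition (A2) does not involve the clusters. For $V$ and $\varepsilon$ as in Section 2, with independent normal errors, it holds if $W$ is normal, if $W$ takes finitely many values, or if $W$ is any bounded scalar variable. It also holds when there is no within-cluster confounding. Under (A1), it holds whenever $\varepsilon$ is a one-to-one function of $U$ plus independent noise. Appendix A.7 verifies these claims.

### 4.2 Identification

A curve $\widetilde g$ is *compatible with $n$ patients* if some model with that curve gives the true joint distribution of $(T_{ij},Y_{ij})_{j\le n}$. We say that $g$ is *identified* if every compatible curve differs from $g$ by a constant on the dose range of almost every cluster.

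A Lipschitz function $\delta$ is *additive* if, almost surely,

$$\delta\{Q_i(u)\}=c_i+r(u)\quad\text{for all }u\tag{4}$$

for a random $c_i$ and a nonrandom function $r$. Equivalently, $\delta\{Q_i(u')\}-\delta\{Q_i(u)\}$ is nonrandom for all $u,u'$. It is *trivial* if $r$ is constant.

**Theorem 1.** *Assume (A1) and (A2), and let $4\le n\le\infty$. A Lipschitz curve $\widetilde g$ is compatible with $n$ patients if and only if $g-\widetilde g$ is additive. In particular, four patients per cluster give the same identified set as infinitely many.*

**Corollary 1.** *Under the conditions of Theorem 1:*

*(a) The curve $g$ is identified if and only if every nondecreasing additive function is trivial.*

*(b) The curve $g$ is identified if, with positive probability, the dosing rules of two independent clusters agree on a nonempty finite set of ranks.*

*(c) Suppose $T_{ij}=\gamma_i+V_{ij}$, where $V$ has a positive density on $\mathbb R$ and the support of $\gamma_i$ has an accumulation point. Then the compatible curves are exactly $g$ plus an affine function.*

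Part (c) shows that no method can recover the slope in the model of [1] without further assumptions. Even under additive dosing, however, only the linear trend is lost. A saturating curve, for example, is still identified among bounded curves.

Identification also gives a consistent estimator of the whole curve. Topologize models by locally uniform convergence of $g$ and weak convergence of the laws of $(U,\varepsilon)$ and $(Q,b)$, using the locally uniform topology for $Q$. The four-patient law is a continuous function of the model. Over any compact set of models containing the truth, minimize its Prokhorov distance to the empirical law. Almost surely, every limit point of the minimizers has the true four-patient law, so Theorem 1 applies to it.

The number four cannot be lowered.

**Theorem 2.** *There is a model satisfying (A1) and (A2), with $g(t)=\beta t$ and smooth positive densities, in which $g$ is identified from four patients but every slope is compatible with three.*

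### 4.3 Asymptotic Bias

The estimator (3) needs neither (A1) nor (A2). Independence of the outcome errors can also be weakened to

$$E(\varepsilon_{ij}\mid Q_i,U_{i1},\dots,U_{in})=\kappa(U_{ij})\tag{5}$$

for an unknown function $\kappa$. Clusters remain i.i.d., and the ranks remain i.i.d. and independent of $Q_i$. Condition (5) allows correlated and heteroskedastic errors, including binary outcomes on the risk difference scale.

Let $M_i=E(\Delta x_{iS}\mid Q_i)$ and $\Gamma_k=E\{(M_i-EM_i)'(M_i-EM_i)\}$. Let $\xi_i$ be the average over $(S,S^*)$ of $(\Delta x_{iS^*}-EM_i)'(\Delta\varepsilon_{iS}-E\Delta\varepsilon_{iS})$.

**Theorem 3.** *Let $g=x'\beta$. Assume (5), and that $T$ and $\varepsilon$ have finite fourth moments.*

*(a) If $\Gamma_k$ is nonsingular, then for fixed $n\ge2k$, as $m\to\infty$,*

$$\sqrt m\,(\widehat\beta_k-\beta)\to_dN\{0,\ \Gamma_k^{-1}\operatorname{Var}(\xi_i)\Gamma_k^{-1}\}.$$

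*The sample analogue of this variance is consistent.*

*(b) If $v'x$ is additive only for $v=0$, then $\Gamma_k$ is nonsingular for all sufficiently large $k$. Otherwise $\beta$ is not identified at any cluster size.*

For a linear effect, $\Gamma_2=\operatorname{Var}(G_i)$. Four patients then give root-$m$ estimation as soon as the Gini mean difference of dose varies across clusters.

As an example, give each cluster in the model of [1] its own dose scale:

$$T_{ij}=\gamma_i+\sigma_iV_{ij},\qquad V_{ij}\sim N(0,1),\qquad\sigma_i>0,\qquad\operatorname{Var}(\sigma_i)>0.$$

The variables $(\gamma_i,\sigma_i,b_i)$ may be arbitrarily dependent. Put $c_B=\operatorname{Cov}(\gamma_i,b_i)$ and $c_W=E(\sigma_i)\operatorname{Cov}(V,\varepsilon)$. The formulae in Table 1 of [1] depend only on second moments, so they give the first four rows below. Here $w\in(0,1]$ is determined by the limiting fitted variance components, as in [1].

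**Table 1.** Asymptotic bias for a linear effect as $m\to\infty$, with $n\ge4$ fixed.

| Method | Bias |
|---|---|
| IVA | $(c_B+c_W/n)/(\operatorname{Var}\gamma_i+E\sigma_i^2/n)$ |
| OLS | $(c_B+c_W)/(\operatorname{Var}\gamma_i+E\sigma_i^2)$ |
| FE | $c_W/E\sigma_i^2$ |
| LMM | $(wc_B+c_W)/(w\operatorname{Var}\gamma_i+E\sigma_i^2)$ |
| Rank-split, $k=2$ | $0$ |

In this example $\Gamma_2=4\operatorname{Var}(\sigma_i)/\pi$. Two dosing rules with different scales cross exactly once, so under (A1) and (A2) the whole curve is identified. If $(\gamma_i,\sigma_i)$ has a density, then $\Gamma_2$ is nonsingular for every basis $x$ with no constant nonzero linear combination (Appendix A.5).

### 4.4 A Binary Exposure

For a binary exposure, a simpler variance argument in the spirit of [2, 4] applies. Replace (1) by $T_{ij}=1(U_{ij}\le p_i)$, where the preference $p_i$ may depend arbitrarily on $b_i$, and let $g(t)=\beta t$.

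**Proposition 1.** *Suppose $E\varepsilon^2<\infty$ and the support of $p_i$ contains an open interval $I$. Then $\beta$ is identified from four patients, unless $E(\varepsilon\mid U=u)$ agrees almost everywhere on $I$ with an affine function of nonzero slope.*

## 5 Discussion

The choice between removing within-cluster confounding and removing between-cluster confounding is forced by additive dosing. When no transformation of the dose is additive, both can be removed, and four patients per cluster suffice for identification. The information comes from differences in the spread and shape of the clusters' dose distributions, which the four standard methods do not use.

The model has substantive assumptions. The effect is homogeneous, one rank summarizes the patient's influence on dose, and the relation between that rank and the outcome error is the same in every cluster. Differences in case mix that change this relation are not covered. Precision will be poor when dosing is nearly additive, and the exact test is then preferable to Wald intervals.

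Theorem 2 shows that three patients can fail, not that they always do. We do not know whether (A2) can be removed from Theorem 1. For parametric curves, Theorem 3 removes it at the price of a possibly larger finite cluster size. Optimal rates for the nonparametric curve, and nonlinear links for discrete outcomes, remain open.

## Appendix: Proofs

We drop the cluster index. Let $P$ be the random law of one patient's $(T,Y)$ given the cluster, and write $Pf=\int f\,dP$. Let $E$ and $\widetilde E$ denote expectations in two models. If they have the same four-patient law, then

$$E\prod_{j=1}^4Pf_j=\widetilde E\prod_{j=1}^4Pf_j\tag{6}$$

for all bounded measurable complex functions $f_1,\dots,f_4$.

### A.1 Two Lemmas

The first lemma adapts the classical triple correlation argument of phase retrieval [16].

**Lemma 1.** *Let two models satisfy (6). Let $R$ be a real function of $(T,Y)$, and put $\pi(s)=Pe^{\mathrm isR}$. Suppose that in one model $\pi(s)=\varphi(s)e^{\mathrm is\theta}$, with $\varphi$ a nonrandom characteristic function and $\theta$ real and random. Suppose that in at least one model $\pi$ almost surely has only isolated zeros. Then $\varphi$ has only isolated zeros, and the representation holds in both models with the same $\varphi$.*

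*Proof.* By (6), $|\pi(s)|^2=\pi(s)\pi(-s)$ has the same first two moments in both models. Thus $|\pi(s)|=|\varphi(s)|$ almost surely in both.

The product $\pi(s)\pi(s')\pi(-s-s')$ has mean $\varphi(s)\varphi(s')\varphi(-s-s')$ in both models. Its modulus equals the modulus of its mean, so it equals its mean almost surely. By continuity, these identities hold for all $s,s'$ on one event of probability one. In particular the zeros of $\varphi$ are isolated.

On the dense set $\Omega=\{\varphi\ne0\}$, put $\omega=\pi/\varphi$. Then $|\omega|=1$, and $\omega(s+s')=\omega(s)\omega(s')$ whenever $s,s',s+s'\in\Omega$. The set $\Omega$ contains an interval $(-\eta,\eta)$, on which continuity gives $\omega(s)=e^{\mathrm is\theta}$ for some real $\theta$. Hence $\omega(s)e^{-\mathrm is\theta}$ takes the same value at any two points of $\Omega$ less than $\eta$ apart. Since $\Omega$ is dense, it equals 1 throughout $\Omega$. ∎

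For a Lipschitz function $\delta$, let $\delta_\pm(t)=\int_0^t\max(\pm\delta',0)$. These functions are nondecreasing and Lipschitz, and $\delta=\delta(0)+\delta_+-\delta_-$.

**Lemma 2.** *If $\delta$ is additive in a model, so are $\delta_+$ and $\delta_-$.*

*Proof.* The rule $Q$ maps $[u,u']$ homeomorphically and increasingly onto $[Q(u),Q(u')]$. Therefore $\delta_+\{Q(u')\}-\delta_+\{Q(u)\}$ is the positive variation of $\delta\circ Q$ on $[u,u']$. By (4) this is the positive variation of $r$, which is nonrandom. The same holds for the negative variation. ∎

### A.2 Proof of Theorem 1

Let $\delta=g-\widetilde g$. If (4) holds, then

$$Y_{ij}=\widetilde g(T_{ij})+(b_i+c_i)+\{\varepsilon_{ij}+r(U_{ij})\}.$$

This is a model with curve $\widetilde g$ that generates the same data for every $n$.

Conversely, let a competing model, marked by tildes, satisfy (6). We show that $\delta$ is additive in the competing model, and then transfer this to the true model.

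**Step 1: centering each cluster.** Let $R=Y-g(T)$, and let $\varphi$ be the characteristic function of $\varepsilon$. By (A1), $\varphi$ is real analytic, so its zeros are isolated. Lemma 1 gives $\pi(s)=\varphi(s)e^{\mathrm is\theta}$ in both models, with $\theta=b$ in the true one. For $t\in(-\infty,\infty]$ define

$$Z_s(t)=P\{e^{\mathrm is(R-\theta)}1(T\le t)\},\qquad F(t)=Z_0(t).$$

In the true model,

$$Z_s(t)=\psi_s\{F(t)\}.\tag{7}$$

In the competing model $R=\widetilde b+\widetilde\varepsilon-\delta(T)$. Let $\ell_u$ be the characteristic function of $\widetilde\varepsilon$ given $\widetilde U=u$. Then

$$Z_s\{\widetilde Q(p)\}=\int_0^p\ell_u(s)e^{-\mathrm isd(u)}du,\qquad d(u)=\delta\{\widetilde Q(u)\}+\theta-\widetilde b.\tag{8}$$

Here $\ell_u$ is nonrandom, while $d$ is random and continuous. Let $d_1,d_2$ belong to two independent clusters of the competing model. Steps 3 and 4 show that $d_1-d_2$ is constant in $u$.

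**Step 2: the fourth patient cancels the intercept.** With $s=s_1+s_2+s_3$,

$$\varphi(-s)\prod_{j=1}^3Z_{s_j}(t_j)=\pi(-s)\prod_{j=1}^3P\{e^{\mathrm is_jR}1(T\le t_j)\}.$$

By (6), the right side has the same mean in both models. Dividing by $\varphi(-s)$ where it is nonzero, and using continuity elsewhere, we obtain

$$E\prod_{j=1}^3Z_{s_j}(t_j)=\widetilde E\prod_{j=1}^3Z_{s_j}(t_j).\tag{9}$$

Since $Z_0(\infty)=1$ and $\overline{Z_s}=Z_{-s}$, this covers all moments of order at most three of the variables $Z_s(t)$ and their conjugates.

**Step 3: the complete case.** Let $C_0$ be the space of real continuous functions on $[0,1]$ that vanish at 0, with the supremum norm. For a real trigonometric polynomial $\chi$, with arbitrary real frequencies, put

$$f_\chi(p)=E\{\chi(\varepsilon)1(U\le p)\}.$$

These functions form a subspace $\mathcal V$ of $C_0$. It contains the identity function $\iota=f_1$.

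The subspace $\mathcal V$ is dense. Indeed, suppose a finite signed measure $\nu$ on $(0,1]$ annihilates it, and put $h(u)=\nu([u,1])$. Fubini's theorem gives $E\{e^{\mathrm is\varepsilon}h(U)\}=0$ for all $s$. Thus $E\{h(U)\mid\varepsilon\}=0$, and $h=0$ almost everywhere by (A2)(i). Since $h$ is left-continuous, $\nu=0$. Density follows from the Hahn–Banach theorem.

Fix $t$, and write $p=F(t)$ in both models. In the competing model define the bounded random variable

$$Lf_\chi=P\{\chi(R-\theta)1(T\le t)\}.$$

Note that $L\iota=p$. By (7) and (9), $\widetilde E(Lf_\chi)^2=Ef_\chi(p)^2\le\|f_\chi\|_\infty^2$. So $L$ is well defined on $\mathcal V$ and extends to a bounded linear map from $C_0$ into the square-integrable random variables of the competing model. Passing to the limit in (9) gives

$$\widetilde E(Lf\cdot Lh)=E\{f(p)h(p)\},\qquad f,h\in C_0,\tag{10}$$

$$\widetilde E(Lf\cdot Lf^*\cdot Lh)=E\{f(p)f^*(p)h(p)\},\qquad f,f^*\in\mathcal V,\ h\in C_0.\tag{11}$$

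The limit in (11) is justified because $Lf$ and $Lf^*$ are bounded.

One fourth moment is also available. The variable $p$ needs no centering, so (6) gives $\widetilde Ep^4=Ep^4$. Together with (10) and (11), this yields

$$\widetilde E\{L(\iota^2)-p^2\}^2=Ep^4-2Ep^4+Ep^4=0.$$

Thus $p^2=L(\iota^2)$. For $f\in\mathcal V$ we may therefore write

$$\widetilde E\{L(\iota f)-pLf\}^2=\widetilde E\{L(\iota f)\}^2-2\widetilde E\{L\iota\cdot Lf\cdot L(\iota f)\}+\widetilde E\{Lf\cdot Lf\cdot L(\iota^2)\}.$$

Each of the three expectations on the right equals $E\{p^2f(p)^2\}$, so $L(\iota f)=pLf$. By density this holds for all $f\in C_0$. Induction gives $L(\iota^l)=p^l$ for every $l\ge1$. The Weierstrass theorem then gives $Lf=f(p)$ for every $f\in C_0$.

Hence (7) holds almost surely in the competing model, for each $s$ and $t$. By continuity it holds for all of them at once. Comparison with (8) gives

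$$\int_0^p\ell_u(s)e^{-\mathrm isd(u)}du=\psi_s(p)\quad\text{for all }s\text{ and }p.$$

The right side is the same for every cluster. So for almost every $u$, we have $\ell_u(s)e^{-\mathrm isd_1(u)}=\ell_u(s)e^{-\mathrm isd_2(u)}$ for all rational $s$, and hence for all $s$. Since $\ell_u$ is nonzero near 0, $d_1(u)=d_2(u)$. By continuity $d_1=d_2$.

**Step 4: the finite-dimensional case.** By (A1), the members of $\mathcal S$ are bounded and real analytic. Let $K=\dim\mathcal S$. Choose points $s_1,\dots,s_K$ and a basis $h_1,\dots,h_K$ of $\mathcal S$ with $h_l(s_{l'})=1(l=l')$. A function $f$ lies in $\mathcal S$ if and only if $f(s)=\sum_lh_l(s)f(s_l)$ for all $s$.

By (7), the variable $Z_s(t)-\sum_lh_l(s)Z_{s_l}(t)$ vanishes in the true model. By (9), its second absolute moment is also zero in the competing model. By continuity it vanishes there for all $s$ and $t$ at once. Differentiate (8) in $p$ for rational $s$, and use continuity in $s$. This shows that, almost surely,

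$$s\mapsto\ell_u(s)e^{-\mathrm isd(u)}\ \text{ lies in }\mathcal S\ \text{ for almost every }u.$$

Consequently, for almost every $u$, the difference $d_1(u)-d_2(u)$ lies in

$$\mathcal A=\{\alpha\in\mathbb R:\ e^{\mathrm i\alpha s}f(s)\in\mathcal S\text{ for some nonzero }f\in\mathcal S\}.$$

The set $\mathcal A$ is closed. This is because the unit sphere of $\mathcal S$ in the supremum norm is compact, and multiplication by $e^{\mathrm i\alpha s}$ preserves that norm.

The set $\mathcal A$ is also countable. Let $\alpha_1,\dots,\alpha_N\in\mathcal A$ be linearly independent over $\mathbb Q$, with corresponding functions $f_1,\dots,f_N$. By analyticity, $\prod_lf_l$ is nonzero on some interval. The $2^N$ functions

$$\exp\Big(\mathrm is\sum_{l\in J}\alpha_l\Big)\prod_{l=1}^Nf_l(s),\qquad J\subseteq\{1,\dots,N\},$$

have distinct frequencies, so they are linearly independent. Each is a product of $N$ members of $\mathcal S$, and such products span a space of dimension at most $(N+1)^K$. Thus $2^N\le(N+1)^K$, which bounds $N$. So $\mathcal A$ lies in a finite-dimensional vector space over $\mathbb Q$.

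The function $d_1-d_2$ is continuous and $\mathcal A$ is closed, so all values of $d_1-d_2$ lie in $\mathcal A$. Its range is then a countable interval, hence a single point.

**Step 5: transfer to the true model.** In either case, $\delta\{\widetilde Q(u')\}-\delta\{\widetilde Q(u)\}$ almost surely equals an independent copy of itself. So $\delta$ is additive in the competing model, and by Lemma 2 so is $\delta_+$. The within-cluster laws of $\delta_+(T)$ in the competing model are therefore translates of one fixed law.

In the true model these laws have exponential moments by (A1), so their characteristic functions have isolated zeros. Lemma 1, with $R=\delta_+(T)$, shows that they are translates of one fixed law in the true model too. Since $\delta_+$ is nondecreasing, $\delta_+\circ Q$ is their quantile function. Hence $\delta_+$ is additive in the true model. The same argument applies to $\delta_-$, so $\delta$ is additive. ∎

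### A.3 Proof of Corollary 1

(a) By Theorem 1, $g$ is identified if and only if every additive function is trivial. If $\delta$ is additive and nontrivial, then $\delta_+$ and $\delta_-$ are additive by Lemma 2, and at least one is nontrivial.

(b) Let $\tau$ be nondecreasing and additive. Choose two dosing rules $Q_1,Q_2$ that satisfy (4) for $\tau$ and agree exactly on a nonempty finite set. At a point of agreement, (4) gives $c_1=c_2$, so $\tau\circ Q_1=\tau\circ Q_2$.

Let $u$ be any other rank, say with $Q_1(u)<Q_2(u)$. By monotonicity, $\tau$ is constant on $[Q_1(u),Q_2(u)]$. This interval contains $Q_1(u')$ for $u'$ slightly above $u$, and $Q_2(u')$ for $u'$ slightly below $u$. So $r$ is locally constant outside a finite set. Being continuous, it is constant. Now apply (a).

(c) Affine functions are additive. Conversely, let $\delta$ be additive. The numbers $\alpha$ for which $\delta(t+\alpha)-\delta(t)$ is constant in $t$ form a closed subgroup of $\mathbb R$. This subgroup contains all differences of support points of $\gamma_i$, and so has arbitrarily small nonzero elements. It is therefore $\mathbb R$. Thus $\delta-\delta(0)$ is a continuous solution of Cauchy's equation, and is linear. ∎

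### A.4 Proof of Theorem 2

We match moments along a line of distributions, as in [12]. Let $\Lambda$ be the logistic distribution function. Put $H_\pm(t)=\Lambda(t\mp\tfrac12)$ and

$$F_\lambda=\tfrac12(H_++H_-)+\tfrac\lambda2(H_+-H_-).$$

Since $|(\log\Lambda')'|\le1$, the ratio $H_+'/H_-'$ lies in $[e^{-1},e]$. Hence $|H_+'-H_-'|<\tfrac12(H_+'+H_-')$. So for $|\lambda|\le2$, $F_\lambda$ has a smooth positive density with exponential tails.

In the true model, the dose distribution of a cluster is $F_\lambda$, where $\lambda=0,\sqrt2,-\sqrt2$ with probabilities $\tfrac12,\tfrac14,\tfrac14$. Let $g(t)=\beta t$ and $b=0$, and let $\varepsilon\sim N(0,1)$ be independent of $U$. Then (A1) and (A2)(ii) hold.

Now let $\lambda=\pm1$ with equal probabilities instead. The first three moments of $\lambda$ are still $0,1,0$. The three-patient density given $\lambda$ is a cubic polynomial in $\lambda$, so the three-patient law is unchanged. In the new model the two dose distributions are translates, so every linear function is additive. By the first part of Appendix A.2, every slope is compatible with three patients.

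It remains to check Corollary 1(a) in the true model. Let $\tau$ be nondecreasing and additive. The laws of $\tau(T)$ under $F_{\pm\sqrt2}$ are translates, by $c_\pm$ say, of its law under $F_0$. Since $F_0=\tfrac12(F_{\sqrt2}+F_{-\sqrt2})$, comparing means and variances gives $c_+=c_-=0$. Hence

$$0=\int\tau\,d(F_{\sqrt2}-F_0)=\int\tau'(t)\{F_0(t)-F_{\sqrt2}(t)\}\,dt.$$

As $F_0>F_{\sqrt2}$ everywhere and $\tau'\ge0$, the function $\tau$ is constant. ∎

### A.5 Proof of Theorem 3

(a) We have $\Delta Y_{iS}=\Delta x_{iS}\beta+\Delta\varepsilon_{iS}$. By (5), the conditional mean of $\Delta\varepsilon_{iS}$ given $Q_i$ and all the ranks depends only on the ranks in $S$. These ranks are independent of $\Delta x_{iS^*}$. Hence $E\xi_i=0$, and $\xi_i$ has finite variance by the moment conditions.

Divide both sums in (3) by their number of terms. Given $Q_i$, the matrices $\Delta x_{iS}$ and $\Delta x_{iS^*}$ are independent with mean $M_i$. So the matrix in braces converges in probability to $\Gamma_k$.

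The centered instruments sum to zero, so we may subtract $E\Delta\varepsilon_{iS}$ from each error. The numerator of $\widehat\beta_k-\beta$ is then

$$\frac1m\sum_i\xi_i-(\overline{\Delta x}-EM_i)'(\overline{\Delta\varepsilon}-E\Delta\varepsilon_{iS})=\frac1m\sum_i\xi_i+O_p(m^{-1}).$$

The central limit theorem gives the stated limit. To estimate $\operatorname{Var}(\xi_i)$, replace errors by residuals and expectations by averages. Consistency follows from the law of large numbers and the fourth moments.

(b) The densities of the $k$ order statistics of a uniform sample form a basis of the polynomials of degree less than $k$. Their successive differences span those polynomials that have integral zero. Thus $\Gamma_kv=0$ if and only if

$$\int_0^1v'x\{Q_i(u)\}\,h(u)\,du$$

is nonrandom for every such polynomial $h$.

The kernels of $\Gamma_k$ therefore decrease with $k$. As subspaces of $\mathbb R^q$, they eventually equal their intersection. For $v$ in this intersection and two independent clusters, $v'x\circ Q_1-v'x\circ Q_2$ is almost surely orthogonal in $L^2(0,1)$ to all polynomials with integral zero. It is then constant, so $v'x$ is additive. This proves the first claim. If $v'x$ is additive for some $v\ne0$, the first part of Appendix A.2 makes $\beta-v$ compatible with every $n$. ∎

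For the example in Section 4.3, let $\delta=v'x$. Then

$$M_iv=D(\gamma_i,\sigma_i),\qquad D(\gamma,\sigma)=2\int\delta'(t)\,\Phi\Big(\frac{t-\gamma}{\sigma}\Big)\Phi\Big(\frac{\gamma-t}{\sigma}\Big)dt,$$

where $\Phi$ is the standard normal distribution function. The function $D$ is real analytic on $\mathbb R\times(0,\infty)$. If $\Gamma_2v=0$ and $(\gamma_i,\sigma_i)$ has a density, then $D$ is constant on a set of positive measure, hence everywhere. Letting $\sigma\to0$ shows that the constant is zero. Since $D(\gamma,\sigma)/\sigma\to2\delta'(\gamma)/\sqrt\pi$ for almost every $\gamma$, the function $\delta$ is constant.

### A.6 Proof of Proposition 1

Suppose the slope $\beta-\alpha$ is compatible with four patients, where $\alpha\ne0$. Put $R_j=Y_j-(\beta-\alpha)T_j$. In the competing model, $(R_1-R_2)^2$ and $(R_3-R_4)^2$ are independent. In the true model they are independent given the cluster, each with conditional mean $2v(p_i)$, where

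$$v(p)=\operatorname{Var}(\varepsilon)+2\alpha\int_0^p\{E(\varepsilon\mid U=u)-E\varepsilon\}\,du+\alpha^2p(1-p).$$

Their covariance is $4\operatorname{Var}\{v(p_i)\}$, which must be zero. So the continuous function $v$ is constant on $I$. Differentiating gives $E(\varepsilon\mid U=u)=E\varepsilon+\alpha(u-\tfrac12)$ for almost every $u\in I$. ∎

### A.7 Examples of Condition (A2)

If $U$ and $\varepsilon$ are independent, then $\dim\mathcal S=1$. If they are independent given a variable $W$ with $K$ values, then $\mathcal S$ lies in the span of the $K$ conditional characteristic functions of $\varepsilon$.

Let $\varepsilon=\kappa(U)+\zeta$, with $\kappa$ one-to-one and $\zeta$ independent of $U$. If $E\{h(U)\mid\varepsilon\}=0$, then $E\{h(U)e^{\mathrm is\kappa(U)}\}\,Ee^{\mathrm is\zeta}=0$ for all $s$. Under (A1) the second factor has isolated zeros, so the first vanishes identically. Thus $h(U)=E\{h(U)\mid\kappa(U)\}=0$. This includes every correlated normal pair $(V,\varepsilon)$.

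Finally, let $W$ be a bounded scalar variable with infinite support, let the errors be normal, and let $\alpha_w\beta_w\ne0$. The same argument gives $E\{h(U)\mid W\}=0$. As a function of $\alpha_wW$, this conditional mean is the convolution of a bounded function with a normal density, so it is real analytic. It vanishes on a set with an accumulation point, hence everywhere. Convolution with a normal density is injective on bounded functions, so $h(U)=0$. If $\alpha_w\beta_w=0$, then $U$ and $\varepsilon$ are independent.

## References

1. Li Y, Lee Y, Port FK, Robinson BM. The impact of unmeasured within- and between-cluster confounding on the bias of effect estimators from fixed effects, mixed effects and instrumental variable models. arXiv:2005.09780, 2020.
2. Rigobon R. Identification through heteroskedasticity. *Rev Econ Stat* 2003; 85: 777–792.
3. Klein R, Vella F. Estimating a class of triangular simultaneous equations models without exclusion restrictions. *J Econometrics* 2010; 154: 154–164.
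4. Lewbel A. Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. *J Bus Econ Stat* 2012; 30: 67–80.
5. Imbens GW, Newey WK. Identification and estimation of triangular simultaneous equations models without additivity. *Econometrica* 2009; 77: 1481–1512.
6. Torgovitsky A. Identification of nonseparable models using instruments with small support. *Econometrica* 2015; 83: 1185–1197.
7. D'Haultfœuille X, Février P. Identification of nonseparable triangular models with discrete instruments. *Econometrica* 2015; 83: 1199–1210.
8. D'Haultfœuille X, Hoderlein S, Sasaki Y. Testing and relaxing the exclusion restriction in the control function approach. *J Econometrics* 2024; 240.
9. Tian X, Zhi N. Identification via distributional shifts without exclusion restrictions. arXiv:2609.13026, 2026.
10. Kolesár M, Chetty R, Friedman J, Glaeser E, Imbens GW. Identification and inference with many invalid instruments. *J Bus Econ Stat* 2015; 33: 474–484.
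11. Hayakawa K, Yamagata T. A covariance structure approach to identification and estimation in short linear panel regressions with dynamics, endogeneity, and interactive fixed effects. arXiv:2612.21272, 2026.
12. Vandermeulen RA, Scott CD. An operator theoretic approach to nonparametric mixture models. *Ann Stat* 2019; 47: 2704–2733.
13. Olkin I, Yitzhaki S. Gini regression analysis. *Int Stat Rev* 1992; 60: 185–196.
14. Serfling R, Xiao P. A contribution to multivariate L-moments: L-comoment matrices. *J Multivariate Anal* 2007; 98: 1765–1781.
15. Angrist JD, Imbens GW, Krueger AB. Jackknife instrumental variables estimation. *J Appl Econometrics* 1999; 14: 57–67.
16. Yellott JI, Iverson GJ. Uniqueness properties of higher-order autocorrelation functions. *J Opt Soc Am A* 1992; 9: 388–404.
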